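\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\al}{\alpha}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\by}{\mathbf y}
\newcommand{\dd}{\mathfrak d}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\lp}{\operatorname{lp}}

\begin{document}

\title[Generalized Macdonald operators as polynomials]{Generalized Macdonald operators as polynomials: exact denominators, modes and special parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Francesco and Kedem wrote their generalized Macdonald operators as constant terms of products of first order currents against a rational kernel. They conjectured that these operators are polynomials in the modes of the currents, which Tsymbaliuk proved over $\C(q,t)$. We find a necessary and sufficient condition for such an operator to be a polynomial over $\Z[q^{\pm1},t^{\pm1}]$ in a prescribed interval of modes. For each $(q,t)$-determinant this gives the least common denominator, as a product of cyclotomic factors, and the smallest interval of modes. We also decide polynomiality at every $(q,t)\in(\C^*)^2$. Finally we replace the rational kernel by an explicit Laurent polynomial, and construct expressions that tend to the alternating sign matrix formula as $t\to\infty$.
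\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: polynomiality of generalized Macdonald operators}

\subsection{Introduction}

The purpose of this paper is to determine exactly how the generalized Macdonald operators of Di Francesco and Kedem \cite{DFK} are built from the first order ones. These operators arise by inserting a symmetric function into Macdonald's difference operators. They are a $t$-deformation of the operators that solve the quantum $Q$-system of type $A$.

The constant term theorem \cite[Theorem 5.4]{DFK} expresses each of them through a product of first order currents and a rational kernel. The kernel has poles, so this is not a finite expression in the modes of the currents. It was conjectured \cite[Conjecture 5.10]{DFK} that for Schur functions a finite expression exists, a ``$(q,t)$-determinant'' which deforms the quantum determinant. That paper treats order $2$ and rectangular Schur functions, and sketches order $3$.

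Tsymbaliuk \cite[Section 7]{Ts} proved that a polynomial expression always exists over $\C(q,t)$, using Negu\c t's theorem \cite{N1} that the shuffle algebra is generated in degree one. This existence statement does not say which denominators and which modes are needed, or what happens at numerical values of $q,t$. Over Laurent polynomial rings there are two closely related works. Negu\c t \cite{N2} described, by divisibility conditions and a PBW basis, the larger algebra in which the higher operators are themselves taken as generators. Wang \cite{W} studied the algebra generated in degree one, finding module generators in two and three variables and necessary conditions for membership in general.

We answer the three questions above for all orders and all numbers of variables.

\subsection{Generalized Macdonald operators}

Let $R=\Bbbk[q^{\pm1},t^{\pm1}]$, where $\Bbbk$ is $\Z$ or $\C$, and let $\K$ be its field of fractions. We write $\Sym$ for the sum over all permutations of the variables, and $\Gamma_i$ for the shift $x_i\mapsto qx_i$. For a symmetric rational function $P$ of $\al$ variables over $\K$, set
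\begin{equation}
\D_\al(P)=\sum_{I\subset[1,N],\ |I|=\al}P(x_I)\prod_{i\in I,\ j\notin I}\frac{tx_i-x_j}{x_i-x_j}\ \prod_{i\in I}\Gamma_i ,
\end{equation}
where $x_I=(x_i)_{i\in I}$. The first order operators, or \emph{modes}, are $\M_n=\D_1(x_1^n)$, $n\in\Z$. Their current is $\mathfrak m(u)=\sum_n u^n\M_n$. The theorem of Di Francesco and Kedem reads
\begin{equation}\label{old}
\D_\al(P)=\frac1{\al!}\,CT_{\mathbf u}\Big(P(\mathbf u^{-1})\prod_{i<j}\frac{(u_i-u_j)(u_i-qu_j)}{(u_i-tu_j)(tu_i-qu_j)}\ \mathfrak m(u_1)\cdots\mathfrak m(u_\al)\Big).
\end{equation}
For $a\in\Z^\al$, let $s_a=\det(x_i^{a_j+\al-j})/\prod_{i<j}(x_i-x_j)$ and $\M_a=\D_\al(s_a)$. Each nonzero $s_a$ equals $\pm s_\lambda$ for a \emph{dominant} $\lambda$, that is, one with $\lambda_1\ge\dots\ge\lambda_\al$.

Throughout we assume $2\le\al\le N$, the other cases being trivial. Difference operators are regarded as finite sums $\sum_\nu f_\nu\Gamma^\nu$, and are equal when their coefficients agree. Unless $q$ is a root of unity, this is the same as equality on symmetric Laurent polynomials, since these separate the shifts of a generic point.

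A homogeneous noncommutative polynomial in the modes is encoded by a Laurent polynomial $A(x_1,\dots,x_\al)$, through the linear map
$$\Psi(x_1^{n_1}\cdots x_\al^{n_\al})=\M_{n_1}\cdots\M_{n_\al},\qquad
\Psi(A)=CT_{\mathbf u}\big(A(\mathbf u^{-1})\,\mathfrak m(u_1)\cdots\mathfrak m(u_\al)\big).$$
We put $[m]_c=1+c+\dots+c^{m-1}$ and $[m]_c!=[1]_c\cdots[m]_c$. For a sequence $\nu$ of nonnegative integers with sum $\al$ and $\ell(\nu)$ nonzero terms, we define the collection of \emph{$c$-strings}
$$\by_c^\nu=(y_1,cy_1,\dots,c^{\nu_1-1}y_1,\ y_2,cy_2,\dots,c^{\nu_2-1}y_2,\ \dots)$$
and the scalar
$$D_\nu(c)=(1-q)^{\al-\ell(\nu)}\prod_i[\nu_i]_c!\,.$$

\subsection{Main results and outline}

Let $R\langle\M_r,\dots,\M_s\rangle$ be the $R$-algebra generated by the modes $\M_n$ with $r\le n\le s$.

\begin{thm}\label{main}
The operator $\D_\al(P)$ belongs to $R\langle\M_r,\dots,\M_s\rangle$ if and only if $P$ is a Laurent polynomial satisfying the following two conditions.
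\begin{enumerate}
\item[(D)] For $c=t$ and for $c=q/t$, and for every partition $\nu$ of $\al$,
$$P(\by_c^\nu)\in D_\nu(c)\,R[y_1^{\pm1},y_2^{\pm1},\dots].$$
\item[(W)] Every monomial $x_1^{n_1}\cdots x_\al^{n_\al}$ of $P$ with $n_1\ge\dots\ge n_\al$ satisfies
$$n_1\le s,\qquad n_2\le s-1,\qquad n_{\al-1}\ge r+1,\qquad n_\al\ge r.$$
\end{enumerate}
\end{thm}

For Schur functions the conditions can be solved in closed form. Let $\Phi_d$ be the $d$-th cyclotomic polynomial. For dominant $\lambda$, set
$$m_d(\lambda)=\min_{j\in\Z/d\Z}\#\{i:\lambda_i-i\equiv j\bmod d\},$$
$$\dd_\lambda=(1-q)^{\al-1}\prod_{d=2}^\al\big(\Phi_d(t)\,\Phi_d(q/t)\big)^{m_d(\lambda)}.$$

\begin{thm}\label{schur}
Let $\lambda$ be dominant and $f\in\K^*$. Then $f\M_\lambda\in R\langle\M_r,\dots,\M_s\rangle$ if and only if
$$f\in\dd_\lambda R,\qquad r\le\min(\lambda_\al,\lambda_{\al-1}-1),\qquad s\ge\max(\lambda_1,\lambda_2+1).$$
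\end{thm}

Thus a single expression has both the least denominator and the smallest interval of modes.

An identity at special parameters need not come from a generic identity, so the next result requires a separate proof.

\begin{thm}\label{special}
Let $q,t\in\C^*$, and let $P$ be a symmetric Laurent polynomial over $\C$.
\begin{enumerate}
\item[(a)] If $q\ne1$, then $\D_\al(P)$ is a polynomial in the modes if and only if
$$P(y,cy,\dots,c^{d-1}y,x_{d+1},\dots,x_\al)=0$$
for each $c\in\{t,q/t\}$ that is a root of unity of order $d\in[2,\al]$. In particular, $\M_\lambda$ is a polynomial in the modes if and only if $\dd_\lambda(q,t)\ne0$.
\item[(b)] If $q=1$, then $\D_\al(P)$ is a polynomial in the modes if and only if $\prod_{i\ne j}(tx_i-x_j)$ divides $P$.
\end{enumerate}
\end{thm}

The paper is organized as follows. In Section \ref{secshuf} we translate the problem to the shuffle algebra, which acts by difference operators with any of the three steps $q$, $t^{-1}$, $t/q$. Section \ref{seceha} contains the key observation: modulo each prime of $R$, a basis of iterated commutators stays independent in at least one of these three actions. Theorems \ref{main} and \ref{schur} are proved in Section \ref{secmain}, and Theorem \ref{special} in Section \ref{secspec}. In Section \ref{secker} we give a version of \eqref{old} with an explicit Laurent polynomial kernel (Theorem \ref{kernel}). We also show that the $(q,t)$-determinant can be chosen to deform the quantum determinant term by term (Theorem \ref{asm}). Section \ref{secconc} lists what remains open.

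\section{The shuffle algebra and three families of difference operators}\label{secshuf}

In this section we express products of modes through evaluations of shuffle elements on strings. Such evaluations go back to \cite{FHHSY}, and are used integrally in \cite{N2}.

\subsection{Definitions}

Set $(q_1,q_2,q_3)=(q,t^{-1},t/q)$, so that $q_1q_2q_3=1$. Define
$$\omega(z,w)=\frac{(z-q_1w)(z-q_2w)(z-q_3w)}{zw(w-z)},\qquad F_A=\Sym\Big(A\prod_{i<j}\omega(x_i,x_j)\Big).$$
For a Laurent polynomial $A$ over $\K$, the function $F_A$ is a symmetric Laurent polynomial. Its coefficients lie in $R$ if those of $A$ do.

The $F_A$ form the shuffle algebra $\cS$, whose product is induced by the juxtaposition $A(x_1,\dots,x_\al)B(x_{\al+1},\dots,x_{\al+\beta})$. It is generated by the elements $u_{1,n}=x_1^n$. Let $\cS_R$ be the $R$-subalgebra that they generate. We call the number of variables the \emph{order} of an element.

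For $F$ of order $\al$, set
$$\deg_jF=\deg_\xi F(\xi x_1,\dots,\xi x_j,x_{j+1},\dots,x_\al)-j(\al-j).$$
We also use the notation
$$\Delta=\prod_{i\ne j}\Big(1-q\frac{x_i}{x_j}\Big),\qquad \widehat P=(qt)^{-\binom\al2}P\Delta,\qquad \zeta(x)=\frac{(1-tx)(t-qx)}{(1-x)(1-qx)}.$$
Comparing the factors for each pair $i<j$ gives
\begin{equation}\label{zeta}
\Sym\Big(A\prod_{i<j}\zeta(x_i/x_j)\Big)=(qt)^{\binom\al2}F_A/\Delta .
\end{equation}
Note that $\deg_j\widehat P$ is the largest total degree of $P$ in $j$ of its variables.

\subsection{The three actions}

Let $(c,c',c'')$ be a cyclic permutation of $(q_1,q_2,q_3)$. On functions of $y_1,\dots,y_L$, let $\Gamma_i$ now denote the shift $y_i\mapsto cy_i$, and put
$$E_n=\sum_{i=1}^Ly_i^n\prod_{j\ne i}\phi(y_i,y_j)\,\Gamma_i,\qquad \phi(z,w)=\frac{z/c'-w}{z-w}.$$
Define $\Psi_c$ like $\Psi$, with $E_n$ in place of $\M_n$. For $c=q$ and $L=N$ we have $\Psi_c=\Psi$.

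We expand the coefficients of operators as series in the ratios $y_{i+1}/y_i$, multiplied by Laurent monomials. An operator is \emph{integral at} a prime $\pi$ of $R$ if all coefficients of its expansion lie in the local ring $R_\pi$. Each $E_n$ is integral at all primes.

The following formula is a version of those in \cite[Section 3]{Ts}. We include a proof.

\begin{lemma}\label{string}
With $\gamma_\nu(c)=\prod_i\prod_{0\le a<b<\nu_i}\omega(c^a,c^b)$, we have
$$\Psi_c(A)=\sum_{\nu_1+\dots+\nu_L=\al}\frac{F_A(\by_c^\nu)}{\gamma_\nu(c)}\,W_\nu\,\Gamma^\nu .$$
Here $W_\nu$ is independent of $A$. It equals $\prod_{i<j}(y_j/y_i)^{\nu_i\nu_j}$ times a unit of $R[[y_2/y_1,\dots,y_L/y_{L-1}]]$.
\end{lemma}

\begin{proof}
The coefficient of $\Gamma^\nu$ is a sum over words $(i_1,\dots,i_\al)$ in which the letter $i$ occurs $\nu_i$ times. Put $z_a=c^{k}y_{i_a}$, where $k$ counts the earlier occurrences of $i_a$. In this way the words correspond to the orderings $(z_1,\dots,z_\al)$ of $\by_c^\nu$ that keep each string in its natural order. A word contributes
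$$A(z)\prod_a\prod_{j\ne i_a}\phi(z_a,y_j)\prod_{a<b,\ i_a\ne i_b}\frac{\phi(z_b,cz_a)}{\phi(z_b,z_a)}.$$
We have $\phi(w,cz)/\phi(w,z)=\omega(z,w)\sigma(z,w)$, with the symmetric function
$$\sigma(z,w)=\frac{-cc'zw(z-w)^2}{(z-cw)(w-cz)(z-c'w)(w-c'z)}.$$
The contribution is therefore $A(z)\prod_{a<b}\omega(z_a,z_b)\,W_\nu/\gamma_\nu(c)$, where
$$W_\nu=\prod_a\prod_{j\ne i_a}\phi(z_a,y_j)\prod_{a<b,\ i_a\ne i_b}\sigma(z_a,z_b)$$
does not depend on the word. All other orderings contribute zero to $F_A(\by_c^\nu)$, because $\omega(cw,w)=0$. The form of $W_\nu$ follows from $\sigma(z,w)\sim-w/z$ as $w/z\to0$.
\end{proof}

Hence $\rho_c(F_A):=\Psi_c(A)$ defines an algebra homomorphism on $\cS$. The operator $\rho_c(F)$ is integral at $\pi$ exactly when all the Laurent polynomials $F(\by_c^\nu)/\gamma_\nu(c)$ have coefficients in $R_\pi$.

\begin{lemma}\label{dict}
We have $\Psi(A)=\D_\al(P)$ if and only if $P$ is a Laurent polynomial and $F_A=\widehat P$.
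\end{lemma}

\begin{proof}
For $|I|=\al$, the coefficient of $\prod_{i\in I}\Gamma_i$ in $\Psi(A)$ is the function \eqref{zeta} evaluated at $x_I$, times $\prod_{i\in I,j\notin I}\frac{tx_i-x_j}{x_i-x_j}$. By Lemma \ref{string}, the terms with a repeated shift all vanish if and only if $F_A$ vanishes at $x_2=qx_1$. By symmetry, this means that $\Delta$ divides $F_A$.
\end{proof}

\begin{lemma}\label{divis}
Let $c\in\{q_2,q_3\}$ and $L\ge\al$. Let $\pi$ divide $(1-q)[m]_c$ for some $m$, and let $P$ be a symmetric Laurent polynomial with $\widehat P\in\cS$. Then $\rho_c(\widehat P)$ is integral at $\pi$ if and only if $P(\by_c^\nu)\in D_\nu(c)R_\pi[y^{\pm1}]$ for all $\nu$.
\end{lemma}

\begin{proof}
The factors of $\Delta(\by_c^\nu)$ that involve two different strings are prime to $\pi$. Now take two entries of one string with ratio $c^k$, $k\geq 1$. Up to a unit, their factor in $\gamma_\nu(c)/\Delta(\by_c^\nu)$ is
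$$\frac{\omega(1,c^k)}{(1-qc^k)(1-qc^{-k})}\ \doteq\ \frac{1-c^{k+1}}{1-c^k}\cdot\frac{1-c^{k-1}/q}{1-c^k/q}.$$
Over a string of length $m$ these factors telescope, up to a unit, to
$$(1-q)^{m-1}[m]_c!\Big/\prod_{j=1}^{m-1}(1-c^j/q).$$
The denominator is prime to $\pi$, so the lemma follows from Gauss' lemma.
\end{proof}

Reversing the strings shows that the condition for $c$ is equivalent to the one for $c^{-1}$. The values $c=q_2,q_3$ thus correspond to the two cases of (D).

\section{Elliptic Hall algebra and triangularity}\label{seceha}

In this section we construct a basis of $\cS$ made of iterated commutators, and compute its leading terms in each of the three actions.

\subsection{Known results}

We use lattice vectors $\ba=(k,n)\in\Z_{>0}\times\Z$, of \emph{slope} $n/k$. Set $\kappa_m=(1-q_1^m)(1-q_2^m)(1-q_3^m)/m$. The following facts are due to Burban--Schiffmann \cite[Section 5]{BS}, Schiffmann--Vasserot \cite{SV} and Negu\c t \cite[Theorem 1.1 and Sections 2--3]{N1}.

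\begin{thm}\label{known}
The algebra $\cS$ consists of the symmetric Laurent polynomials that vanish whenever $\{x_1/x_2,x_2/x_3,x_3/x_1\}=\{q_1,q_2,q_3\}$. It contains elements $u_{k,n}$ of order $k$ and degree $n$, extending the $u_{1,n}$, with the following properties.
\begin{enumerate}
\item[(H1)] Elements of equal slope commute. The monomials in the $u_\ba$, ordered by slope, form a $\K$-basis of $\cS$.
\item[(H2)] For primitive $\ba$, define $T_{m\ba}$ by
$$1+\kappa_1\sum_{m\ge1}T_{m\ba}z^m=\exp\Big(\sum_{m\ge1}\kappa_mu_{m\ba}z^m\Big).$$
Let $\bb,\bb'$ be primitive, with $\bb'$ of larger slope. If the triangle $0,\bb,\bb+\bb'$ has no interior lattice point, then $[u_{\bb'},u_\bb]=T_{\bb+\bb'}$.
\item[(H3)] $\deg_ju_{k,n}<jn/k$ for $0<j<k$.
\item[(H4)] If $m=\gcd(k,n)$ and $i\ne j$, then $(1-q_i^m)(1-q_j^m)u_{k,n}$ has coefficients in $R$.
\end{enumerate}
\end{thm}

To compare conventions, the parameters of \cite{N1} are our $q_1^{-1},q_2^{-1}$, and our $F$ corresponds there to
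$$(q_1q_2)^{\binom\al2}F\prod_{i\ne j}\frac{1-x_i/x_j}{(1-q_1x_i/x_j)(1-q_2x_i/x_j)}.$$
Property (H3) is called minimality in \cite{N1}. Property (H4) is read off from the explicit formula of \cite[Theorem 1.1]{N1}, by Gauss' lemma. It holds for every pair $i\neq j$ because $\omega$ and the relations (H2), which determine the $u_\ba$, are symmetric in $q_1,q_2,q_3$.

Since $\Delta$ vanishes at $x_1/x_2=q$, we have $\widehat P\in\cS$ for every symmetric Laurent polynomial $P$. This is the mechanism behind Tsymbaliuk's theorem.

\subsection{A basis of commutators}

For a finite multiset $v$ of lattice vectors, let $T_v$ be the product of the $T_\ba$, $\ba\in v$, ordered by slope. By (H1) and (H2), the $T_v$ form a $\K$-basis of $\cS$. Note that $T_\ba=u_\ba$ for primitive $\ba$.

\begin{lemma}\label{split}
Let $\ba$ be primitive, and suppose that $m\ba$ has first coordinate at least $2$. Then $T_{m\ba}=[u_{\bb'},u_\bb]$ for vectors with $\bb+\bb'=m\ba$ and $\det(\bb,\ba)=\det(\ba,\bb')=1$. If the slope of $\ba$ lies strictly between the integers $r$ and $s$, then $T_{m\ba}\in R\langle u_{1,r},\dots,u_{1,s}\rangle$. In particular all $T_v$ lie in $\cS_R$.
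\end{lemma}

\begin{proof}
Write $\ba=(k,n)$, and choose $\bb=(b_1,b_2)$ with $b_1n-kb_2=1$ and $1\le b_1\le k$. Then $b_1<mk$, so $\bb'=m\ba-\bb$ has positive first coordinate. Both vectors are primitive. The triangle $0,\bb,m\ba$ lies between two adjacent lattice lines, so (H2) applies.

The slopes of $\bb$ and $\bb'$ differ from $n/k$ by at most $1/k$. Hence they lie in $[r,s]$ when $r<n/k<s$. A primitive vector of slope $r$ or $s$ is $(1,r)$ or $(1,s)$, and we conclude by induction on the order.
\end{proof}

The next lemma is the standard one-variable representation, in our normalization.

\begin{lemma}\label{onevar}
Let $L=1$, and let $\ba=(k,n)$ be primitive. Then
$$\rho_c(u_{m\ba})=\frac{Y_\ba^m}{1-c^m},\qquad Y_\ba=(1-c)^kc^{(k-1)(n-1)/2}y^n\Gamma^k.$$
\end{lemma}

\begin{proof}
The case of order $1$ is clear, and we use induction on the order. The elements $w_{k,n}=(c^{-1/2}-c^{1/2})^kc^{(k-1)n/2}y^n\Gamma^k$ satisfy $w_\bb w_{\bb'}=c^{\det(\bb,\bb')/2}w_{\bb+\bb'}$, and $Y_\ba=c^{1/2}w_\ba$. In Lemma \ref{split} we have $\det(\bb,\bb')=m$, whence
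$$\rho_c(T_{m\ba})=\frac{c\,(c^{-m/2}-c^{m/2})}{(1-c)^2}\,w_{m\ba}=\frac{[m]_{1/c}}{1-c}\,Y_\ba^m .$$
This agrees with the asserted values, because
$$\exp\Big(\sum_m\frac{\kappa_mz^m}{1-c^m}\Big)=\frac{(1-c'z)(1-c''z)}{(1-z)(1-z/c)}=1+\kappa_1\sum_{m\geq1}\frac{[m]_{1/c}}{1-c}z^m.\qedhere$$
\end{proof}

\subsection{Leading terms}

The \emph{vertices} of a monomial $y_1^{n_1}\cdots y_L^{n_L}\Gamma^\nu$ are the points
$$(\nu_1+\dots+\nu_i,\ n_1+\dots+n_i),\qquad 0\le i\le L.$$
They add when monomials are multiplied. By Lemma \ref{string}, each vertex $(j,h)$ of a monomial of $\rho_c(F)$ satisfies
\begin{equation}\label{vertex}
h\le\deg_jF .
\end{equation}

Let $\ba=(k,n)$ be primitive of slope $\mu$, and let $\cS^\mu$ be the algebra generated by the $u_{m\ba}$. By (H3), for $G\in\cS^\mu$ all vertices in $\rho_c(G)$ lie on or below the line $h=\mu j$. Let $\lp(G)$ be the sum of the terms of $\rho_c(G)$ whose vertices all lie on this line. The map $\lp$ is multiplicative on $\cS^\mu$.

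By (H3) again, only the monomials $y_i^{mn}\Gamma_i^{mk}$ can occur in $\lp(u_{m\ba})$. The constant term of $\phi(c^ay_i,y_j)$ is $1/c'$ for $j>i$, and $1$ for $j<i$. Lemmas \ref{string} and \ref{onevar} therefore give
\begin{equation}\label{lpu}
\lp(u_{m\ba})=\frac{Y_1^m+\dots+Y_L^m}{1-c^m},\qquad Y_i=(c')^{-k(L-i)}\,Y_\ba(y_i,\Gamma_i).
\end{equation}
It follows that $\lp(T_{m\ba})=H_m(Y)/(1-c)$, where
\begin{equation}\label{Hm}
1+(1-c')(1-c'')\sum_{m\ge1}H_m(Y)z^m=\prod_i\frac{(1-c'zY_i)(1-c''zY_i)}{(1-zY_i)(1-c'c''zY_i)}.
\end{equation}
Each factor on the right is $1$ modulo $(1-c')(1-c'')$, so $H_m$ is a symmetric function over $R$. Taking logarithms, we find in terms of complete symmetric functions that
\begin{equation}\label{Htri}
H_m=[m]_{c'}[m]_{c''}\,h_m+(\text{a polynomial over $R$ in }h_1,\dots,h_{m-1}).
\end{equation}

From now on let $L\ge\al$, and fix the order $\al$ and the total degree. Arranging the vectors of $v$ by decreasing slope gives a concave polygon $\Pi_v$, which we view as a function on $[0,\al]$.

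Let $\Pi$ be such a polygon, with edges of slopes $\mu_1>\dots>\mu_p$ and widths $\al_1,\dots,\al_p$. Cut $[1,\al]$ into consecutive intervals $I_1,\dots,I_p$ of sizes $\al_1,\dots,\al_p$. For an operator $X$, let $[X]_\Pi$ be the sum of its terms $y^{\mathbf n}\Gamma^\nu$ that involve no index greater than $\al$ and satisfy
$$\sum_{i\in I_j}\nu_i=\al_j,\qquad n_i=\mu_j\nu_i\quad(i\in I_j)$$
for all $j$. The vertices of such a term lie on $\Pi$ and include all its corners.

\begin{lemma}\label{tri}
Let $G$ be a product of homogeneous elements $G_\mu\in\cS^\mu$ of distinct slopes, and let $\Pi_G$ be the concave polygon formed by their bidegrees. Then $[\rho_c(G)]_\Pi=0$ unless $\Pi\le\Pi_G$. If $\Pi=\Pi_G$, then
$$[\rho_c(G)]_\Pi=\prod_{j=1}^p\lp(G_{\mu_j})\big|_{Y_i=0\text{ for }i\notin I_j}.$$
\end{lemma}

\begin{proof}
Index the factors of $G$ by decreasing slopes $\mu_j$, with orders $\al_j$. A vertex in $\rho_c(G)$ is a sum of vertices $(k_j,h_j)$ with $0\le k_j\le\al_j$ and $h_j\le\mu_jk_j$. Hence
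$$\sum_jh_j\le\sum_j\mu_jk_j\le\Pi_G\Big(\sum_jk_j\Big).$$
Applied to the corners of $\Pi$, this proves the first assertion.

Equality requires that $h_j=\mu_jk_j$ for all $j$, and that $k_j>0$ only if $k_{j'}=\al_{j'}$ for all $j'<j$. When $\Pi=\Pi_G$, equality holds at every vertex of a term of $[\rho_c(G)]_\Pi$. So the $j$-th factor contributes a term of $\lp(G_{\mu_j})$ involving only indices in $I_j$. These contributions commute, and the formula follows.
\end{proof}

\begin{cor}\label{indep}
Let $R\to\mathbb F$ be a homomorphism to a field in which $1-c$ and all $[m]_{c'}[m]_{c''}$ are nonzero. Let $X=\sum_vf_v\,\rho_c(T_v)$ with $f_v\in\mathbb F$. If $\Pi$ is maximal among the polygons $\Pi_v$ with $f_v\ne0$, then $[X]_\Pi\ne0$. In particular the $\rho_c(T_v)$ of order $\al$ are independent over $\mathbb F$.
\end{cor}

\begin{proof}
By Lemma \ref{tri}, only those $v$ with $\Pi_v=\Pi$ contribute to $[X]_\Pi$. Each contributes, for every edge $j$, a product of $H_m$'s of total degree at most $\al_j$ in $\al_j$ variables. The variables $Y_i$ are nonzero multiples of independent commuting monomials. By \eqref{Htri}, distinct $v$ give linearly independent contributions.
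\end{proof}

\section{Exact denominators and modes}\label{secmain}

\subsection{An integral basis}

To each prime $\pi$ of $R$ we attach a step:
$$c(\pi)=\begin{cases}q_2&\text{if $\pi$ divides $(1-q)[m]_{q_2}$ for some $m$,}\\ q_3&\text{if $\pi$ divides $[m]_{q_3}$ for some $m$,}\\ q_1&\text{otherwise.}\end{cases}$$
In the first two cases the residue field of $R_\pi$ has characteristic zero, and exactly one of $q_1,q_2,q_3$ becomes a root of unity in it. It follows that in all three cases the residue field satisfies the hypothesis of Corollary \ref{indep} with $c=c(\pi)$.

\begin{thm}\label{basis}
Let $F=\sum_vf_vT_v\in\cS$ have order $\al$. If $\rho_{c(\pi)}(F)$ is integral at $\pi$ for some $L\ge\al$, then all $f_v$ lie in $R_\pi$. Consequently the $T_v$ form an $R$-basis of $\cS_R$.
\end{thm}

\begin{proof}
Otherwise, multiply by the least power of $\pi$ that puts all the $f_v$ in $R_\pi$. Reducing modulo $\pi$ gives a nontrivial relation among the $\rho_{c(\pi)}(T_v)$, contrary to Corollary \ref{indep}. For $F\in\cS_R$ the hypothesis holds at every prime, and $\bigcap_\pi R_\pi=R$.
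\end{proof}

\subsection{Proof of Theorem \ref{main}}

\subsubsection{Necessity}
The algebra of modes is graded by the total degree in the shifts. We may therefore assume that $\D_\al(P)=\Psi(A)$, where $A$ has coefficients in $R$ and exponents in $[r,s]$. By Lemma \ref{dict}, $P$ is a Laurent polynomial and $\widehat P=F_A\in\cS_R$. By Gauss' lemma, $P$ has coefficients in $R$. The operators $\rho_c(\widehat P)$ are integral at all primes, so Lemma \ref{divis} gives (D).

By \eqref{zeta}, $P=\Sym(A\prod_{i<j}\zeta(x_i/x_j))$. Since $\zeta(0)=\zeta(\infty)=t$, the exponents of $P$ lie in $[r,s]$. Multiply $x_1$ and $x_2$ by $\xi$ and let $\xi\to\infty$. The coefficient of $\xi^{2s}$ in $P$ has the form
$$(x_1x_2)^s\big(\zeta(x_1/x_2)+\zeta(x_2/x_1)\big)\,G(x_3,\dots,x_\al).$$
It is a Laurent polynomial, whereas the middle factor has a pole at $x_2=qx_1$. So $G=0$, and no monomial of $P$ has two exponents equal to $s$. Letting $\xi\to0$ gives the same conclusion for $r$. This proves (W).

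\subsubsection{Sufficiency}
We may assume that $P$ is homogeneous, of degree $n$. Condition (D) for $\nu=(1^\al)$ says that $P$ has coefficients in $R$. Write $\widehat P=\sum_vf_vT_v$.

For every prime $\pi$, the operator $\rho_{c(\pi)}(\widehat P)$ with $L=N$ is integral at $\pi$. Indeed, for $c(\pi)=q$ it is $\D_\al(P)$, and otherwise we apply Lemma \ref{divis}. By Theorem \ref{basis}, all $f_v$ lie in $R$.

It remains to bound the modes. By (W), for $1\le j\le\al$,
$$\deg_j\widehat P\le js-(j-1),\qquad n-\deg_{\al-j}\widehat P\ge jr+(j-1).$$
Let $\Pi$ be maximal among the $\Pi_v$ with $f_v\ne0$. By Corollary \ref{indep} over $\K$ and by \eqref{vertex}, we have $\Pi(j)\le\deg_j\widehat P$ at each corner of $\Pi$. Hence the first edge of $\Pi$ has slope at most $s$, with equality only if its width is $1$. Likewise the last edge has slope at least $r$, with equality only if its width is $1$.

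These two properties pass to every concave lattice polygon below $\Pi$ with the same endpoints. So if $f_v\ne0$, every vector of $v$ is $(1,r)$ or $(1,s)$, or has slope strictly between $r$ and $s$. By Lemma \ref{split}, $\widehat P\in R\langle u_{1,r},\dots,u_{1,s}\rangle$. Applying $\rho_q$ completes the proof. \qed

\subsection{Proof of Theorem \ref{schur}}

We first estimate Schur functions on strings. Put $l_j=\lambda_j+\al-j$.

\begin{lemma}\label{order}
Let $c$ be an indeterminate, let $\varepsilon$ be a root of unity of order $d\ge2$, and let $k=\sum_i\lfloor\nu_i/d\rfloor$. Then $s_\lambda(\by_c^\nu)$ vanishes at $c=\varepsilon$ to order at least $k-m_d(\lambda)$. If $\nu=(d^k,1^{\al-dk})$ with $k=m_d(\lambda)$, it does not vanish at $c=\varepsilon$.
\end{lemma}

\begin{proof}
Cutting the strings of $\nu$ shows that $\by_c^\nu$ is obtained from the collection for $(d^k,1^{\al-dk})$ by substitutions $y_i\mapsto c^ay_j$. These cannot lower the order of vanishing, so we may assume $\nu=(d^k,1^{\al-dk})$. The Vandermonde determinant is then nonzero at $c=\varepsilon$, and it suffices to study $\det(x_i^{l_j})$.

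At $c=\varepsilon$, a string of length $d$ gives the rows $(\varepsilon^{al_j}y^{l_j})_j$, $0\le a<d$. A discrete Fourier transform replaces them by $d$ rows, one for each residue class modulo $d$. The row of a class has entry $y^{l_j}$ if $l_j$ lies in that class, and $0$ otherwise. The $k$ rows belonging to a least populated class are supported in $m_d(\lambda)$ columns. So the matrix has corank at least $k-m_d(\lambda)$ at $c=\varepsilon$, which gives the first assertion.

For $k=m_d(\lambda)$, expand the determinant along the strings. The nonzero terms correspond to the distributions of the $l_j$ among the strings in which each string of length $d$ receives one element of each class. Such distributions exist. The lexicographically largest monomial in $y_1,y_2,\dots$ comes from just one of them, in which each string in turn takes the largest available elements. Hence the determinant is nonzero.
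\end{proof}

We now apply Theorem \ref{main} to $P=fs_\lambda$. Condition (D) for $\nu=(1^\al)$ says that $f\in R$. The remaining conditions concern only the primes dividing some $D_\nu(c)$.

The product $\prod_i[\nu_i]_c!$ vanishes at $c=\varepsilon$ to order $\sum_i\lfloor\nu_i/d\rfloor$. By Lemma \ref{order}, the conditions at the factors of $\Phi_d(c)$ say exactly that $\Phi_d(c)^{m_d(\lambda)}$ divides $f$.

The exponent of $1-q$ in $D_\nu(c)$ is at most $\al-1$, with equality for $\nu=(\al)$. The value $s_\lambda(1,t,\dots,t^{\al-1})$ is nonzero and independent of $q$. So the conditions at $1-q$ say exactly that $(1-q)^{\al-1}$ divides $f$. Altogether, (D) is equivalent to $f\in\dd_\lambda R$.

Finally, $x^\lambda$ occurs in $s_\lambda$, and all its other dominant exponents are smaller in the dominance order. Such an exponent has $n_1\le\lambda_1$ and $n_2\le(\lambda_1+\lambda_2)/2$, with the analogous bounds at the other end. So (W) for $s_\lambda$ is equivalent to (W) for $x^\lambda$ alone, which is the stated condition on $r,s$. \qed

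\begin{example}
For $\al=2$, up to a unit, $\dd_\lambda$ is $1-q$ if $\lambda_1-\lambda_2$ is odd and $(1-q)(1+t)(q+t)$ if it is even. So the denominators of the quadratic formulas in \cite[Section 5.3]{DFK} are optimal. For rectangular $\lambda$ we get
$$\dd_\lambda=(1-q)^{\al-1}[\al]_t!\,[\al]_{q/t}!\,.$$
For $\al=3$, with $\varphi_d=\Phi_d(t)\Phi_d(q/t)$, some values are
$$\begin{array}{c|cccc}
\lambda&(0,0,0)&(1,0,0)&(2,1,0)&(4,1,0)\\ \hline
\dd_\lambda/(1-q)^2&\varphi_2\varphi_3&\varphi_2&\varphi_3&1\\
\text{smallest }[r,s]&[-1,1]&[-1,1]&[0,2]&[0,4]
\end{array}$$
\end{example}

\section{Special values of the parameters}\label{secspec}

In this section we prove Theorem \ref{special}. We take $\Bbbk=\C$ and $L=N$, and denote the numerical parameters by $(q_0,t_0)$. Until the last subsection, $q_0\ne1$.

\subsection{A basis that survives specialization}

Let $R'=R[(1-q)^{-1}]$. For primitive $\ba$, put
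$$U_{m\ba}=(1-q^m)u_{m\ba},\qquad \beta_{m\ba}=[m]_{q_2}[m]_{q_3}.$$
Let $U_v$ and $\beta_v$ be the corresponding products. By (H2), $(1-q)T_{m\ba}$ equals $\beta_{m\ba}U_{m\ba}/m$ plus a polynomial over $R$ in the $\beta_{j\ba}U_{j\ba}$ with $j<m$. Hence
\begin{equation}\label{span}
R'\cS_R=\bigoplus_vR'\,T_v=\bigoplus_vR'\,\beta_vU_v .
\end{equation}

\begin{lemma}\label{ubasis}
The operators $\rho_q(U_v)$ have expansions over $R'$. Those of order $\al$ remain independent at $(q_0,t_0)$. If $P$ is a symmetric Laurent polynomial over $R'$, then $\widehat P=\sum_vg_v(P)U_v$ with $g_v(P)\in R'$.
\end{lemma}

\begin{proof}
Let $\pi$ be a prime of $R'$. If $\pi$ does not divide $\beta_{m\ba}$, then $\rho_q(U_{m\ba})$ is integral at $\pi$ by \eqref{span}. Suppose that $\pi$ divides $[m]_{q_2}$; the case of $q_3$ is the same. By (H4) for the pair $q_1,q_3$, the coefficients of $u_{m\ba}$ lie in $R_\pi$. Moreover $\gamma_\nu(q)$ is a unit of $R_\pi$, being a product of a unit and of factors $(1-q^j)^{\pm1}$, $1-q_2q^j$, $1-q_3q^j$ with $j\ge1$. By Lemma \ref{string}, $\rho_q(U_{m\ba})$ is again integral at $\pi$.

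By \eqref{lpu}, $\lp(U_{m\ba})$ is the power sum $p_m(Y)$. So the statement and proof of Corollary \ref{indep} hold for the $\rho_q(U_v)$ over every field of characteristic zero to which $R'$ maps. This gives the independence at $(q_0,t_0)$. It also gives independence modulo every prime of $R'$. Since $\rho_q(\widehat P)=\D_\al(P)$ is integral, the last assertion follows as in Theorem \ref{basis}.
\end{proof}

The maps $g_v$ are $R'$-linear. The value $\bar g_v(P)$ of $g_v(P)$ at $(q_0,t_0)$ therefore depends only on the specialization of $P$. By \eqref{span} and Lemma \ref{ubasis}, the specialized operator $\D_\al(P)$ is a polynomial in the modes if and only if
\begin{equation}\label{crit}
\bar g_v(P)=0\quad\text{whenever}\quad\beta_v(q_0,t_0)=0 .
\end{equation}

\subsection{The case $q_0\ne1$}

Suppose that $c\in\{q_2,q_3\}$ specializes to a root of unity $\varepsilon$ of order $d\in[2,\al]$. Call $v$ \emph{$d$-singular} if it contains a vector $m\ba$ with $d\mid m$. For $v$ of order $\al$, we have $\beta_v(q_0,t_0)=0$ exactly when $v$ is $d$-singular for one of the at most two such $c$. The first statement of Theorem \ref{special}(a) thus follows from \eqref{crit} and the next lemma. The link between this type of vanishing and Hall--Littlewood polynomials is familiar, see \cite{FJMMT}.

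\begin{lemma}
For a symmetric Laurent polynomial $P$ over $\C$, the following are equivalent:
\begin{enumerate}
\item[(i)] $P(y,\varepsilon y,\dots,\varepsilon^{d-1}y,x_{d+1},\dots,x_\al)=0$;
\item[(ii)] $\bar g_v(P)=0$ for all $d$-singular $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For dominant $\lambda$, consider
$$Q_\lambda=\Sym\Big(x^\lambda\prod_{i<j}\frac{x_i-cx_j}{x_i-x_j}\Big).$$
Its lexicographically leading term is $x^\lambda\prod_i[k_i]_c!$, where the $k_i$ are the multiplicities of the entries of $\lambda$ \cite[III.1--2]{Mac}.

\emph{Step 1: the specialization of $Q_\lambda$ satisfies (i) and (ii).} On $\by_c^\nu$, only the orderings that preserve the order of each string contribute. In each of them, the pairs inside the strings give the factor $\prod_i[\nu_i]_c!$. Hence this product divides $Q_\lambda(\by_c^\nu)$, and $\nu=(d,1^{\al-d})$ gives (i).

By Lemma \ref{divis} and Theorem \ref{basis} at $\pi=c-\varepsilon$, the coefficients of $\widehat Q_\lambda$ in the basis $T_v$ lie in $R_\pi$. By \eqref{span}, $g_v(Q_\lambda)\in\beta_vR_\pi$. For $d$-singular $v$, the element $g_v(Q_\lambda)$ of $R'$ is thus divisible by $\pi$, which gives (ii).

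\emph{Step 2: reduction.} We may assume $P$ homogeneous. If its leading exponent $\lambda$ has no $d$ equal entries, we cancel the leading term with a multiple of the specialized $Q_\lambda$. This affects neither condition. After finitely many steps, either $P=0$, or the leading exponent satisfies $\lambda_{j+1}=\dots=\lambda_{j+d}$ for some $j$. We show that both conditions fail in the second case.

\emph{Step 3: (i) fails.} Let $P'$ be the coefficient of $x_1^{\lambda_1}\cdots x_j^{\lambda_j}$ in $P$. It has degree at most $\lambda_{j+1}$ in each remaining variable, and it involves $(x_{j+1}\cdots x_{j+d})^{\lambda_{j+1}}$. Substitute $(y,\varepsilon y,\dots,\varepsilon^{d-1}y)$ for these $d$ variables. The coefficient of $y^{d\lambda_{j+1}}$ in $P'$ is then nonzero, so (i) fails.

\emph{Step 4: (ii) fails.} For dominant $\eta\in\Z^\al$, let $\Pi_\eta$ be the polygon with steps $(1,\eta_i)$. No shift is repeated in $\D_\al(P)$. So $[\D_\al(P)]_\Pi$ is nonzero precisely when $\Pi=\Pi_\eta$ for some $x^\eta$ occurring in $P$. It is then a multiple of $x^\eta\Gamma_1\cdots\Gamma_\al$.

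By Lemma \ref{tri}, $\Pi_\lambda$ lies below some polygon that is maximal among the $\Pi_v$ with $\bar g_v(P)\ne0$. By Corollary \ref{indep} for the $U_v$, this polygon is some $\Pi_\eta$ with $x^\eta$ in $P$. Since $\lambda$ is the leading exponent, $\eta=\lambda$.

Lemma \ref{tri} now expresses a nonzero multiple of $\prod_je_{\al_j}(Y_i:i\in I_j)$ in products of power sums, with coefficients $\bar g_v(P)$, $\Pi_v=\Pi_\lambda$. Some $\al_j$ is at least $d$. The expansion of the elementary symmetric function $e_{\al_j}$ contains $p_dp_1^{\al_j-d}$. Hence $\bar g_v(P)\ne0$ for a $d$-singular $v$.
\end{proof}

By Lemma \ref{order}, $s_\lambda$ satisfies (i) if and only if $m_d(\lambda)=0$. This proves the second statement of Theorem \ref{special}(a).

\subsection{The case $q_0=1$}

Here the symbols $\Gamma_i$ commute with everything, and so do the modes. We may therefore take $A$ symmetric. Then
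$$\Psi(A)=\sum_{i_1,\dots,i_\al}A(x_{i_1},\dots,x_{i_\al})\prod_{a=1}^\al\Big(\prod_{j\ne i_a}\frac{t_0x_{i_a}-x_j}{x_{i_a}-x_j}\Big)\Gamma_{i_a}.$$
The repeated shifts disappear if and only if $A$ vanishes at $x_1=x_2$. For symmetric $A$, this means $A=B\prod_{i\ne j}(x_i-x_j)$ with $B$ a symmetric Laurent polynomial. In that case $\Psi(A)=\D_\al\big(\al!\,B\prod_{i\ne j}(t_0x_i-x_j)\big)$. This proves Theorem \ref{special}(b). \qed

\section{A polynomial kernel and the dual Whittaker limit}\label{secker}

\subsection{A finite constant term identity}

We return to generic parameters. Put $\tau_1=1$, and for $k\ge2$ put
$$\tau_k(z_1,\dots,z_k)=\sum_{i=0}^{k-2}(-1)^i\binom{k-2}{i}\Big(\frac{z_{i+1}}{z_k}-\frac{z_{i+2}}{z_1}\Big).$$
For a partition $\nu$ of $\al$, let $\tau_\nu$ be the product of the $\tau_{\nu_j}$, evaluated on consecutive blocks of $x_1,\dots,x_\al$. Let $m_\nu[B]$ be the value of the monomial symmetric function $m_\nu$ under the specialization
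$$p_k\mapsto p_k[B]=\frac{(qt)^k}{(t^k-1)(t^k-q^k)}.$$
Define the Laurent polynomial
$$K_\al=\frac{t^{-\binom\al2}}{(q-1)^\al}\sum_{\nu\vdash\al}\kappa_1^{\ell(\nu)}\,m_\nu[B]\,\tau_\nu .$$
The case $P=1$ of the next theorem is a closed form for the elimination in \cite[Theorem 6.3]{DFK}.

\begin{thm}\label{kernel}
For every symmetric Laurent polynomial $P$,
$$\D_\al(P)=CT_{\mathbf u}\big(P(\mathbf u^{-1})\,K_\al(\mathbf u^{-1})\ \mathfrak m(u_1)\cdots\mathfrak m(u_\al)\big).$$
The least common denominator of the coefficients of $K_\al$ is $(1-q)^{\al-1}[\al]_t!\,[\al]_{q/t}!$. It divides a common denominator of any other Laurent polynomial kernel with this property.
\end{thm}

\begin{proof}
By (H2), $T_{k,0}=[u_{k-1,1},u_{1,-1}]$ and $u_{k,1}=[u_{k-1,1},u_{1,0}]$ for $k\ge2$. Hence $T_{k,0}=F_{\tau_k}$.

We have $\deg_j\widehat1=0$ for all $j$. So only the flat polygon occurs in the expansion of $\widehat 1$, that is, $\widehat1\in\cS^0$. Take $c=q$ and $L=\al$. Then $\lp$ is injective on the elements of $\cS^0$ of order $\al$, and $Y_i=(1-q)t^{\al-i}\Gamma_i$. Thus
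$$\lp(\widehat1)=\Gamma_1\cdots\Gamma_\al=t^{-\binom\al2}(1-q)^{-\al}e_\al(Y).$$
In plethystic notation, \eqref{Hm} says that $\lp(\kappa_1T_{k,0})=h_k[(1-q_2)(1-q_3)Y]$. Also $(1-q_2)(1-q_3)B=-1$. The Cauchy identity gives
$$(-1)^\al e_\al[Y]=h_\al[-Y]=\sum_{\nu\vdash\al}m_\nu[B]\,h_\nu[(1-q_2)(1-q_3)Y].$$
Therefore $F_{K_\al}=\widehat1$. Symmetric factors pass through $\Sym$, so $F_{PK_\al}=\widehat P$, and Lemma \ref{dict} gives the identity.

The coefficients of the $\tau_\nu$ in $K_\al$ are the coordinates of $\widehat1$ in the basis $T_v$. By Theorems \ref{schur} and \ref{basis}, multiplication by $\dd_{(0,\dots,0)}$ puts them in $R$. The lower bound for an arbitrary kernel is Theorem \ref{schur} for $\lambda=0$.
\end{proof}

Taking $P=s_\lambda$ and expanding in tableaux gives a finite explicit formula for every $\M_\lambda$.

\begin{example}
For $\al=2$,
$$K_2=\frac{1-q^2+q\,(x_2/x_1-x_1/x_2)}{(1-q)(1+t)(q+t)}.$$
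With $P=(x_1x_2)^n$ we recover the expression for $\M_{(n,n)}$ in \cite[Section 5.3]{DFK}.
\end{example}

\subsection{The limit $t\to\infty$}

Let $M_n=\lim_{t\to\infty}t^{1-N}\M_n$. In \cite[Section 7]{DFK}, the limit of $t^{-\al(N-\al)}\M_a$ is identified with a quantum determinant. This is the polynomial in the $M_n$ encoded by $x^a\prod_{i<j}(1-qx_i/x_j)$, and it expands as a sum over alternating sign matrices. The conjecture of \cite{DFK} also asserts that the $(q,t)$-determinant deforms this polynomial. We prove this in the literal sense, without using relations among the $M_n$ and without extra denominators.

\begin{thm}\label{asm}
Let $s_a=\pm s_\lambda$ with $\lambda$ dominant. There is a Laurent polynomial $A$ such that $\Psi(A)=\M_a$, the coefficients of $\dd_\lambda A$ lie in $R$, and
$$\lim_{t\to\infty}t^{\al(\al-1)}A=x^a\prod_{i<j}(1-qx_i/x_j).$$
\end{thm}

\begin{proof}
Put $A_a=t^{-\al(\al-1)}x^a\prod_{i<j}(1-qx_i/x_j)$. Then
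$$\Sym\Big(A_a\prod_{i<j}\zeta(x_i/x_j)\Big)=\Sym\Big(x^a\prod_{i<j}\frac{(1-t^{-1}x_j/x_i)(1-qt^{-1}x_i/x_j)}{1-x_j/x_i}\Big).$$
This equals $s_a-Z_a$, where $Z_a$ is a symmetric Laurent polynomial with coefficients in $t^{-1}\Z[q,t^{-1}]$. By Lemma \ref{dict}, $\Psi(PA_a)=\D_\al(P(s_a-Z_a))$ for every symmetric Laurent polynomial $P$.

By Theorem \ref{schur}, choose $A'$ with $\Psi(A')=\M_a$ and with $\dd_\lambda A'$ defined over $R$. Set
$$A=A_a+Z_a(1+Z_0+\dots+Z_0^{m-1})A_0+Z_0^m(A'-A_a),$$
where the index $0$ stands for $(0,\dots,0)$. Then
$$\Psi(A)=\D_\al\big(s_a-Z_a+Z_a(1-Z_0^m)+Z_0^mZ_a\big)=\M_a .$$
For large $m$, the last two terms of $t^{\al(\al-1)}A$ are $O(t^{-1})$.
\end{proof}

\section{Discussion/Conclusion}\label{secconc}

\subsection{The $(q,t)$-determinant}

An expression for $\M_\lambda$ as a polynomial in the modes is not unique, but its coordinates in the basis $T_v$ are. The proof of Theorem \ref{main} shows that this expansion has the least denominator and the smallest interval of modes. It can be computed by removing maximal polygons one at a time, using Lemma \ref{tri}.

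We do not have a closed combinatorial formula for these coordinates for general $\lambda$. The closed formula of Theorem \ref{kernel} is optimal in both respects for rectangular $\lambda$, but not in general. The expression of Theorem \ref{asm} has the least denominator but may use more modes. A formula indexed by a natural extension of alternating sign matrices, as suggested in \cite[Section 8]{DFK}, remains to be found.

\subsection{Possible generalizations}

Theorem \ref{main} holds over $\Z[q^{\pm1},t^{\pm1}]$, so its polynomial identities specialize to any field. The necessity part of Theorem \ref{special} uses power sums, and we have proved it only over $\C$. It would also be interesting to know whether the counts $m_d(\lambda)$ have analogues that govern the denominators for other root systems.

\end{document}
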